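\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Light rings without stable trapping]{Light rings without stable trapping in a static spacetime via Morse theory of the Fermat metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C50, 37D05, 58E05, 83C10}
\keywords{static spacetimes, light rings, Fermat metric, conjugate points, hyperbolic trapping}

\begin{document}

\begin{abstract}
By a theorem of Cunha, Berti and Herdeiro, a stationary axisymmetric object without horizon which satisfies the null energy condition and has a light ring has also a stable one. We show that this is false without axisymmetry. We give explicit static, asymptotically flat solutions of the Einstein--Maxwell equations with charged dust on $\R^4$ which have closed light rays and a uniformly hyperbolic trapped set. They satisfy the dominant and the strong energy conditions and admit rotations of arbitrarily large finite order. All their trapped rays are determined, with their conjugate points, as critical points of the Fermat length. Moreover we prove that, on a topologically trivial stationary spacetime, hyperbolic trapping is necessarily chaotic. Finally, we show that our examples carry no long-lived scalar modes of high frequency.
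\end{abstract}
\maketitle

\section{Introduction}
Starting from the papers \cite{Keir,CCMOP}, closed light rays have been used as a means of telling black holes from very compact stars. Outside a Schwarzschild black hole light can travel along circles, the \emph{light rings}, and all of them are unstable. A spherical star which is compact enough to have such rings has a second family of rings, and these are stable. Waves of high frequency remain near the stable rings for an exponentially long time, so their uniform decay cannot be faster than logarithmic \cite{Keir}. This has led to the conjecture that an object with a light ring and no horizon is nonlinearly unstable, and hence that a light ring is evidence of a black hole \cite{CCMOP}.

The geometric basis of the conjecture, beyond spherical symmetry, is a theorem of P.~Cunha, E.~Berti and C.~Herdeiro \cite{CBH}. It concerns smooth, stationary, axisymmetric and circular spacetimes which are asymptotically flat and topologically trivial. In such a spacetime non-degenerate light rings come in pairs and, under the null energy condition, one ring of each pair is stable. Later papers deal with degenerate rings \cite{Hod}, ergoregions \cite{GS}, substitutes for the energy condition \cite{DiF}, stability criteria \cite{Shipley} and other dimensions and field equations \cite{PK}. All of them assume axisymmetry, which turns light rings into critical points of a function of finitely many variables. The need to treat stationary spacetimes with no further symmetry is pointed out in \cite{GS}.

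We recall that a \emph{standard stationary spacetime} is a product $M_0\times\R$ with a metric $g=g_0+2\vartheta\,\de t-\beta\,\de t^2$, where $g_0$ is a Riemannian metric, $\vartheta$ a one-form and $\beta$ a positive function on $M_0$. Its \emph{Fermat metric} is the Finsler metric on $M_0$ given by
\[
F(x,y)=\sqrt{\frac{g_0[y,y]}{\beta}+\frac{\vartheta[y]^2}{\beta^2}}+\frac{\vartheta[y]}{\beta}.
\]
Up to parametrization, the future-pointing lightlike geodesics are the curves $z=(x,t)$ such that $x$ is a geodesic of $F$ and $\dot t=F(x,\dot x)$. E.~Caponio, M.~A.~Javaloyes and A.~Masiello proved that this correspondence preserves conjugate points: the endpoints of $z$ are conjugate if and only if those of $x$ are, and
\begin{equation}\label{index}
\mu(z)=\mu(x),
\end{equation}
where $\mu$ is the number of conjugate points counted with multiplicity \cite[Proposition 3.1 and Theorem 3.2]{CJM}.

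We call \emph{closed light ray} a lightlike geodesic which projects onto a closed geodesic of $F$. This notion needs no symmetry and includes the light rings of \cite{CBH}. The \emph{trapped set} $K$ is the set of the $F$-unit vectors whose geodesics stay in a compact set for all positive and negative times. It is \emph{hyperbolic} if, transversally to the geodesic flow, the tangent bundle along $K$ splits into a uniformly contracted and a uniformly expanded invariant subbundle. The Floquet multipliers of a stable light ring have modulus one, so a hyperbolic trapped set contains no such ring.

The question we address is whether a smooth, topologically trivial, stationary spacetime which satisfies the null energy condition and has a closed light ray must trap some light in a stable way. We show that the answer is negative (Theorem~\ref{main}). The counterexample is the metric
\[
U^2|\de x|^2-U^{-2}\de t^2,\qquad U(x)=1+\frac{5\pi}{4N}\sum_{j=1}^N\frac{\delta}{\sqrt{\delta^2+|x-a_j|^2}},
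\]
where $a_1,\dots,a_N$ are the vertices of a regular polygon inscribed in the unit circle, $N$ is large and $0<\delta\le N^{-6}$. It describes a ring of $N$ transparent stars of charged dust in equilibrium. It has infinitely many closed light rays and its whole trapped set is hyperbolic. Unlike the degenerate exception in \cite{Hod}, these properties survive small perturbations (Remark~\ref{open}). We also show that the complexity of the example cannot be avoided: on a stationary, asymptotically flat spacetime with slices $\R^n$, a non-empty hyperbolic trapped set has positive entropy (Theorem~\ref{chaos}).

As in \cite{CJM}, we study light rays through the Fermat metric, and we use \eqref{index} to count their conjugate points. The energy condition makes light focus, so it produces conjugate points and, by \eqref{index}, Morse index. Under axisymmetry the focusing is constant along a light ring, and then it means stability. If instead it is concentrated in short and strong lenses, the index is still there but the ray is unstable. This is the overfocusing of a periodic line of lenses, well known in optics. Most of the work consists in proving that an exact solution of the field equations behaves in this way and that it has \emph{no other} trapped rays.

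Several ingredients come from elsewhere. The function $W$ in \eqref{W} is the time delay function of a Plummer lens in the thin lens theory \cite{SEF}. The continuation of its critical points to orbits, and the deduction of hyperbolicity from a dominant diagonal in the Hessian, follow the anti-integrable limit of \cite{AA,AMB}. Orbits shadowing polygons were constructed for the $n$-centre problem in \cite{BM,Knauf}, and chaotic light rays between Majumdar--Papapetrou black holes were studied in \cite{Cont,Yurt}. In those models each centre is a singularity or a horizon, and it deflects rays by arbitrary angles. A smooth star of small compactness has instead a largest deflection angle, at which the lens degenerates, and we have to keep every trapped ray away from it.

We stress what is not proved. Our spacetimes have light rings but no photon sphere, and we do not know whether a non-symmetric object lying inside a full photon sphere can avoid stable trapping. We make no claim about nonlinear stability.

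In Section~\ref{length} we compute the Fermat length between two consecutive stars. In Section~\ref{morse} we determine the trapped rays and prove Theorem~\ref{main}. Section~\ref{general} contains the result on general stationary spacetimes, and Appendix~A the consequences for scalar waves.

\section{The Fermat length in a ring of charged stars}\label{length}
For an integer $N\geq3$ we put
\[
\alpha=\frac{\pi}{N},\qquad \eps=\frac54\,\alpha,\qquad a_j=(\cos 2j\alpha,\sin 2j\alpha,0),\quad j\in\Z,
\]
and we fix $0<\delta\le N^{-6}$. The side of the polygon is $\ell=2\sin\alpha$, which is comparable to $\eps$. We set $L=\ell/\delta$, so that $L\geq4N^5$. Writing $\langle y\rangle=(1+|y|^2)^{1/2}$ and $u(y)=\langle y\rangle^{-1}$, we define on $\R^3\times\R$
\begin{equation}\label{metric}
g=U^2|\de x|^2-U^{-2}\de t^2,\qquad U(x)=1+\eps\sum_{j=1}^Nu\Big(\frac{x-a_j}{\delta}\Big).
\end{equation}

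For any smooth positive $U$, a metric of this form solves the Einstein--Maxwell equations with electromagnetic potential $U^{-1}\de t$ and a dust at rest whose mass density, equal to the modulus of its charge density, is $-\Delta U/(4\pi U^3)$ (see \cite{Das,BW}). As $\Delta u=-3\langle y\rangle^{-5}$, the density is positive here. A dust of positive density and a Maxwell field both satisfy the dominant and the strong energy conditions, so $g$ satisfies them and, in particular, the null energy condition. The metric $g$ is real analytic, static and asymptotically flat, with mass $5\pi\delta/4$, and it is invariant under all the symmetries of the polygon.

The Fermat metric is $F(x,y)=U^2(x)|y|$. It is complete, so $g$ is globally hyperbolic. By a \emph{ray} we mean a geodesic of $F$ parametrized by the Euclidean arc length $s$. If $\phi=2\log U$ and $v=\dot x$, the equation of the rays is
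\begin{equation}\label{ray}
\dot v=\nabla\phi-(\nabla\phi\cdot v)v.
\end{equation}

In this section and in the next one, the constants $c,C>0$ and those implicit in $O(\cdot)$ do not depend on $N$ and $\delta$. We always assume $N\geq N_0$, where $N_0$ will be increased finitely many times. Let $\rho_i(x)=(\delta^2+|x-a_i|^2)^{1/2}$.

\begin{lemma}\label{field}
We have $1<U\le1+C\eps$ and $|\nabla\phi|\le C\eps\delta\sum_{i=1}^N\rho_i^{-2}$ on $\R^3$. Moreover, if $x=a_j+\delta y$ with $|y|\le 2L/3$, then
\begin{equation}\label{local}
\big|\delta^k\nabla^k\phi(x)-2\eps\nabla^ku(y)\big|\le C\eps^2\langle y\rangle^{-1-k}+CL^{-1-k},\qquad k=1,2.
\end{equation}
\end{lemma}
\begin{proof}
Observe that $U=1+\eps\delta\sum\rho_i^{-1}$. At most one vertex has distance less than $\ell/2$ from $x$, and the others contribute at most $2N\eps/L$ to $U$. This gives the first bound. The second one follows from $|\nabla^k\rho_i^{-1}|\le C\rho_i^{-1-k}$. By the Cauchy--Schwarz inequality, $|\nabla U|^2\le C(U-1)\eps\delta\sum\rho_i^{-3}$. Therefore
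\[
|\nabla^k\phi-2\nabla^kU|\le C\eps^2\delta\sum_{i=1}^N\rho_i^{-1-k},\qquad k=1,2.
\]
If $|y|\le2L/3$, all the vertices other than $a_j$ have distance at least $\ell/3$ from $x$. After multiplication by $\delta^k$, their contribution to $\nabla^kU$ and to the above sum is at most $CN\eps L^{-1-k}\le CL^{-1-k}$.
\end{proof}

Let $e_3=(0,0,1)$ and let $D_j$ be the plane through the origin spanned by $a_j$ and $e_3$. Near $a_j$ we parametrize it by
\[
q_j(\xi)=a_j+\delta(\xi^1a_j+\xi^2e_3),\qquad \xi\in\mathcal D=\{\xi\in\R^2:|\xi|<4\}.
\]
An arc from $q_j(\xi)$ to $q_{j+1}(\eta)$ is called \emph{admissible} if it is a graph of slope at most $1/10$ over a segment of the line through $a_j$ and $a_{j+1}$. By symmetry it is enough to study the case $j=0$.

Let $e=(a_1-a_0)/\ell$ and let $e'$ be the outer horizontal unit normal to this side. Then $a_0=\cos\alpha\,e'-\sin\alpha\,e$ and $a_1=\cos\alpha\,e'+\sin\alpha\,e$. We use the coordinates $(\sigma,w)\in\R\times\R^2$ defined by $x=a_0+\delta(\sigma e+w^1e'+w^2e_3)$. The points $q_0(\xi)$ and $q_1(\eta)$ have coordinates
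\begin{equation}\label{ends}
\begin{aligned}
\sigma_0&=-\xi^1\sin\alpha,& w_0&=(\xi^1\cos\alpha,\xi^2),\\
\sigma_1&=L+\eta^1\sin\alpha,& w_1&=(\eta^1\cos\alpha,\eta^2).
\end{aligned}
\end{equation}
If $\Phi(\sigma,w)=\phi(x)$, then by \eqref{ray} a graph $w=w(\sigma)$ is a ray if and only if
\begin{equation}\label{graph}
w''=G(\sigma,w,w'):=(1+|w'|^2)(\nabla_w\Phi-w'\,\partial_\sigma\Phi).
\end{equation}
The Jacobi fields along it, modulo the tangent ones, correspond to the solutions of
\begin{equation}\label{jacobi}
Y''=G_wY+G_{w'}Y'.
\end{equation}

On $[\sigma_0,\sigma_1]$ we define
\[
d(\sigma)=\min\{\sigma-\sigma_0,\sigma_1-\sigma\},\qquad m=\eps(1+d)^{-2}+L^{-2},
\]
and we note that $\int m\,\de\sigma\le C\eps$. On the first half of an admissible arc the point $y=(\sigma,w)$ satisfies $d-1\le|y|\le2L/3$. The same holds on the second half with respect to $a_1$. Hence \eqref{local} gives, along every admissible arc,
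\begin{equation}\label{bounds}
|G|+|G_{w'}|+(1+d)|G_w|\le Cm.
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{elem}
\|f'\|_\infty\le\frac{|f(\sigma'')-f(\sigma')|}{\sigma''-\sigma'}+\int_{\sigma'}^{\sigma''}|f''|\,\de\sigma,\qquad f\in C^2([\sigma',\sigma''],\R^2).
\end{equation}

\begin{lemma}\label{arcs}
For any $\xi,\eta\in\mathcal D$ there is exactly one admissible ray from $q_0(\xi)$ to $q_1(\eta)$. It has slope $O(\eps)$, it contains no pair of conjugate points and it depends smoothly on $(\xi,\eta)$.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the set of the $C^1$ maps $w\colon[\sigma_0,\sigma_1]\to\R^2$ with boundary values $w_0,w_1$ and $\|w'\|_\infty\le1/10$. It is convex, and it is complete for the distance $\|w'-\tilde w'\|_\infty$. For $w\in\mathcal X$, let $Tw$ be the map with the same boundary values such that $(Tw)''=G(\sigma,w,w')$. By \eqref{bounds} and \eqref{elem},
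\[
\|(Tw)'\|_\infty\le C/L+C\eps\le C\eps,
\]
so $T$ maps $\mathcal X$ into itself. For $w,\tilde w\in\mathcal X$ we have $|w-\tilde w|\le d\,\|w'-\tilde w'\|_\infty$. The mean value theorem and \eqref{bounds} then give $|(Tw-T\tilde w)''|\le Cm\|w'-\tilde w'\|_\infty$. By \eqref{elem}, $T$ is a contraction with constant $C\eps$. This proves existence, uniqueness and the bound on the slope.

Let $Y$ be a solution of \eqref{jacobi} which vanishes at two points $\sigma'<\sigma''$ of $[\sigma_0,\sigma_1]$. On $[\sigma',\sigma'']$ we have again $|Y|\le d\,\|Y'\|_\infty$, so \eqref{bounds} and \eqref{elem} give $\|Y'\|_\infty\le C\eps\|Y'\|_\infty$. Thus $Y=0$ and there are no conjugate points. The smooth dependence follows from the implicit function theorem, applied to the initial slope, and from uniqueness.
\end{proof}

Let $\delta\,S(\xi,\eta)$ be the Fermat length of this ray. The reflection which exchanges $a_0$ and $a_1$ shows that $S(\xi,\eta)=S(\eta,\xi)$. We compare $S$ with the function
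\begin{equation}\label{W}
W(\xi)=\tfrac45\,\xi^1-\psi(\xi),\qquad \psi(\xi)=\log(1+|\xi|^2).
\end{equation}

\begin{proposition}\label{gen}
In the $C^1$ norm on $\mathcal D\times\mathcal D$,
\[
\partial_\xi S=\eps\nabla W(\xi)+O(\eps^2),\qquad \partial_\eta S=\eps\nabla W(\eta)+O(\eps^2).
\]
\end{proposition}
\begin{proof}
By the symmetry of $S$ it is enough to prove the first formula. Let $w$ be the ray of Lemma~\ref{arcs} and let $p=w'(\sigma_0)$ be its initial slope. We claim that
\begin{equation}\label{slope}
p=\eps\nabla\psi(\xi)+O(\eps^2)\quad\text{in the $C^1$ norm.}
\end{equation}

Let $\bar\sigma$ be the midpoint of $[\sigma_0,\sigma_1]$. For any $f$ of class $C^2$,
\[
f'(\sigma_0)=\frac{f(\sigma_1)-f(\sigma_0)}{\sigma_1-\sigma_0}-\int_{\sigma_0}^{\sigma_1}\frac{\sigma_1-\sigma}{\sigma_1-\sigma_0}\,f''\,\de\sigma.
\]
The weight in the integral differs from the characteristic function of $[\sigma_0,\bar\sigma]$ by $d/(\sigma_1-\sigma_0)$, and $L^{-1}\int d\,m\,\de\sigma\le C(\eps\log L+1)/L\le C\eps^2$. Therefore, if $f$ has boundary values $O(1)$ and $|f''|\le Cm$, then
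\begin{equation}\label{half}
f'(\sigma_0)=-\int_{\sigma_0}^{\bar\sigma}f''\,\de\sigma+O(\eps^2).
\end{equation}

On $[\sigma_0,\bar\sigma]$ we have $|(\sigma,w(\sigma))-(d,\xi)|\le C\eps(1+d)$, because $w'=O(\eps)$. So, for $k=1,2$, the values of $\nabla^ku$ at these two points differ by $O(\eps(1+d)^{-1-k})$. Put $m_*=\eps^2(1+d)^{-2}+L^{-2}$, whose integral is $O(\eps^2)$. From \eqref{local} and \eqref{graph} we get on this interval
\begin{equation}\label{born}
G=2\eps\nabla_wu(d,\xi)+O(m_*),\qquad G_w=2\eps\nabla_w^2u(d,\xi)+O\Big(\frac{m_*}{1+d}\Big).
\end{equation}
Moreover
\begin{equation}\label{integral}
-2\int_0^\infty\nabla_wu(\tau,\xi)\,\de\tau=\int_0^\infty\frac{2\xi\,\de\tau}{(1+|\xi|^2+\tau^2)^{3/2}}=\nabla\psi(\xi),
\end{equation}
and this identity can be differentiated with respect to $\xi$. In both cases the part of the integral with $\tau\geq\bar\sigma-\sigma_0$ is $O(1/L)$. Applying \eqref{half} to $f=w$, we obtain \eqref{slope} in the $C^0$ norm.

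Now let $(\xi,\eta)$ vary with velocity $(\dot\xi,\dot\eta)$ of norm at most one, and let $Y$ be the derivative of $w$ at fixed $\sigma$. It solves \eqref{jacobi}. By \eqref{ends} we have $\dot\sigma_0=O(\eps)$ and $\dot\sigma_1=O(\eps)$, hence
\begin{equation}\label{Yends}
Y(\sigma_0)=\dot w_0-w'(\sigma_0)\dot\sigma_0=\dot\xi+O(\eps^2),\qquad Y(\sigma_1)=\dot\eta+O(\eps^2).
\end{equation}
Thus $|Y|\le C+d\,\|Y'\|_\infty$ and, by \eqref{bounds}, $|Y''|\le Cm(1+\|Y'\|_\infty)$. Inequality \eqref{elem} then gives $\|Y'\|_\infty\le C\eps$, and so $|Y''|\le Cm$. On $[\sigma_0,\bar\sigma]$ we have $Y=\dot\xi+O(\eps(1+d))$, and \eqref{bounds} and \eqref{born} yield
\[
Y''=2\eps\nabla_w^2u(d,\xi)\,\dot\xi+O(m_*).
\]
By \eqref{half} and \eqref{integral}, $Y'(\sigma_0)=\eps\nabla^2\psi(\xi)\dot\xi+O(\eps^2)$. Finally $\dot p=Y'(\sigma_0)+w''(\sigma_0)\dot\sigma_0$ and the last term is $O(\eps^2)$. This proves \eqref{slope}.

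If $v$ is the initial velocity of the ray, the first variation formula gives
\begin{equation}\label{first}
\begin{aligned}
\partial_\xi S&=-U^2(q_0(\xi))\,(v\cdot a_0,\ v\cdot e_3)\\
&=\frac{U^2(q_0(\xi))}{\sqrt{1+|p|^2}}\,(\sin\alpha-p^1\cos\alpha,\ -p^2).
\end{aligned}
\end{equation}
By Lemma~\ref{field} and \eqref{slope}, the scalar factor in the last line is $1+O(\eps)$ in the $C^1$ norm. Since $\alpha=\frac45\eps$, the conclusion follows from \eqref{slope}.
\end{proof}

\begin{remark}\label{crit}
The equation $\nabla W=0$ reads $2\xi/(1+|\xi|^2)=(\frac45,0)$. Its only solutions are $\zeta_1=(2,0)$ and $\zeta_2=(\frac12,0)$, and the Hessians of $W$ at these points are
\[
H_1=\mathrm{diag}\big(\tfrac6{25},-\tfrac25\big),\qquad H_2=\mathrm{diag}\big(-\tfrac{24}{25},-\tfrac85\big).
\]
So $\zeta_\kappa$ is non-degenerate, with Morse index $\kappa$. We fix $r_0\in(0,\frac14)$ such that $\|I-H_\kappa^{-1}\nabla^2W\|\le\frac14$ on the closed disc $\mathcal D_\kappa$ of centre $\zeta_\kappa$ and radius $r_0$, for $\kappa=1,2$.
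\end{remark}

\section{Morse theory of trapped lightlike geodesics}\label{morse}
We first prove that a bounded ray has to follow the sides of the polygon. Let $B_j$ be the open ball of centre $a_j$ and radius $\sqrt\delta$, and recall that $\sqrt\delta\le N^{-3}$. A \emph{passage} of a ray is a maximal open arc contained in one of these balls.

\begin{lemma}\label{turn}
Along an arc of a ray which meets none of the balls $B_j$, the velocity varies by $O(\eps^3)$. Along a passage it varies by $O(\eps)$. If $\delta b$ is the distance of a passage in $B_j$ from $a_j$, the angle between the velocities at its endpoints is at most
\begin{equation}\label{maxdefl}
\frac{4\eps b}{1+b^2}+C\eps^2.
\end{equation}
\end{lemma}
\begin{proof}
Consider an arc on which $v\cdot v_0\geq1/2$, where $v_0$ is the velocity at one of its points. Let $b_i$ be its distance from $a_i$. The function $\sigma=(x-a_i)\cdot v_0$ has derivative at least $1/2$, and $\rho_i^2\geq\frac12(\delta^2+b_i^2+\sigma^2)$. By Lemma~\ref{field},
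\[
\int|\dot v|\,\de s\le C\eps\sum_{i=1}^N\frac{\delta}{\delta+b_i}.
\]
The right-hand side is at most $CN\eps\sqrt\delta=O(\eps^3)$ if the arc misses all the balls. It is at most $C\eps+CN\eps/L=O(\eps)$ if the arc lies in one of them. Both bounds are small, so by continuity the condition $v\cdot v_0\geq1/2$ holds on the whole of any arc of these two types. This proves the first two statements and shows that a passage has length at most $C\sqrt\delta$.

Write a passage as $a_j+\delta y(\tau)$, where $\tau=s/\delta$ and $|y|$ attains its minimum $b$ at $\tau=0$. Let $y_*=y(0)$ and $v_*=v(0)$, so that $y_*\cdot v_*=0$. Then $v=v_*+O(\eps)$ and $y(\tau)=y_*+\tau v_*+O(\eps|\tau|)$. From \eqref{ray} and \eqref{local} we get
\[
\frac{\de v}{\de\tau}=-\frac{2\eps\,y_*}{(1+b^2+\tau^2)^{3/2}}+O\big(\eps^2\langle\tau\rangle^{-2}+L^{-2}\big).
\]
The range of $\tau$ has length at most $CL$, and the integral over $\R$ of the norm of the first term is $4\eps b/(1+b^2)$. This gives \eqref{maxdefl}.
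\end{proof}

\begin{lemma}\label{itinerary}
Let $x\colon\R\to\R^3$ be a bounded ray. After possibly reversing its orientation, $x$ is the union of admissible arcs from $q_j(\xi_j)$ to $q_{j+1}(\xi_{j+1})$, $j\in\Z$, with $|\xi_j|\le3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{turn}, a half-ray which misses all the balls is unbounded. So $x$ has infinitely many passages in both directions. Where $|x-a_i|\le\ell/2$, estimate \eqref{local} gives
\[
\frac12\frac{\de^2}{\de s^2}|x-a_i|^2=1+(x-a_i)\cdot\dot v\geq1-C\eps>0.
\]
Hence, on leaving $B_i$, the ray moves away from $a_i$ until it reaches the distance $\ell/2$. In particular the passages do not accumulate. The arc between two consecutive passages has length at least $\ell/3$, and its velocity varies by $O(\eps^3)$. So it joins two different balls $B_i$ and $B_j$, and its velocity is
\[
\frac{a_j-a_i}{|a_j-a_i|}+O\big(\eps^3+\sqrt\delta/\ell\big)=\frac{a_j-a_i}{|a_j-a_i|}+O(\eps^2).
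\]

Let three consecutive passages lie in $B_i$, $B_{i+h}$ and $B_{i+h+k}$, with $1\le h,k\le N-1$. The direction of the second chord is obtained from that of the first one by a rotation of angle $(h+k)\alpha$. The angle between the two chords is therefore $2\alpha=\frac85\eps$ if $h=k=1$ or $h=k=N-1$. In all the other cases it is at least $3\alpha=\frac{12}5\eps$. On the other hand \eqref{maxdefl} is at most $2\eps+C\eps^2$, so these other cases do not occur. Thus the ray visits the balls in cyclic order, and we may assume that the order is increasing.

Using \eqref{maxdefl} again, we see that $4b/(1+b^2)\geq\frac85-C\eps$ at each passage, whence $b\le5/2$. During a passage in $B_j$ the velocity is within $O(\eps)$ of a unit normal to $D_j$. Since $y_*\cdot v_*=0$, the point $\tau=0$ has distance $O(\eps\delta)$ from $D_j$. So the passage crosses $D_j$ exactly once, for $\tau=O(\eps)$, at a point $q_j(\xi_j)$ with $|\xi_j|\le3$. Between two consecutive crossings the velocity is $(a_{j+1}-a_j)/\ell+O(\eps)$, and so the arc is admissible.
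\end{proof}

We can now describe the trapped set. We denote by $\mathrm{sh}$ the shift on $\{1,2\}^\Z$.

\begin{theorem}\label{main}
There exist $N_0$ and $c>0$ such that, for $N\geq N_0$ and $0<\delta\le N^{-6}$, the spacetime \eqref{metric} has the following properties.
\begin{itemize}
\item[i)] For each $\kappa\in\{1,2\}^\Z$ there is exactly one ray formed by admissible arcs with vertices $q_j(\xi_j)$, $\xi_j\in\mathcal D_{\kappa_j}$, $j\in\Z$. These rays and their reverses are all the bounded rays. The geodesic flow on $K$ is the disjoint union of two suspensions of the map $(j,\kappa)\mapsto(j+1,\mathrm{sh}\,\kappa)$ of $\Z_N\times\{1,2\}^\Z$. In particular there are infinitely many closed light rays.
\item[ii)] The trapped set $K$ is hyperbolic. Every Floquet multiplier of a closed light ray with $k$ passages has modulus at least $(cN)^k$ or at most $(cN)^{-k}$. In particular no closed light ray is stable.
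\item[iii)] If $z$ is a lightlike geodesic which projects onto the part from $q_0(\xi_0)$ to $q_{k+1}(\xi_{k+1})$ of the ray with code $\kappa$, then its endpoints are non-conjugate and $\mu(z)=\kappa_1+\dots+\kappa_k$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas~\ref{arcs} and \ref{itinerary}, a bounded ray is determined, up to orientation, by a sequence $(\xi_j)$ with $|\xi_j|\le3$. Conversely, any sequence in $\mathcal D$ defines a broken ray. At the vertex $q_j(\xi_j)$, the incoming and the outgoing velocities are unit vectors which point to the same side of $D_j$. So they coincide if and only if their projections on $D_j$ do. By \eqref{first} and the analogous formula for $\partial_\eta S$, this happens if and only if
\[
\partial_\eta S(\xi_{j-1},\xi_j)+\partial_\xi S(\xi_j,\xi_{j+1})=0,
\]
that is, the Fermat length is stationary with respect to $\xi_j$. Dividing by $2\eps$ and using Proposition~\ref{gen}, we write these equations as
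\begin{equation}\label{EL}
\nabla W(\xi_j)+R(\xi_{j-1},\xi_j,\xi_{j+1})=0,\qquad \|R\|_{C^1}\le C\eps.
\end{equation}

The norm of $\nabla W$ is bounded away from zero on $\{|\xi|\le3\}\setminus(\mathcal D_1\cup\mathcal D_2)$. Hence every bounded ray has $\xi_j\in\mathcal D_{\kappa_j}$ for some sequence $\kappa$. Given $\kappa$, consider on $\prod_j\mathcal D_{\kappa_j}$, with the supremum distance, the map
\[
(\xi_j)\mapsto\Big(\xi_j-H_{\kappa_j}^{-1}\big(\nabla W(\xi_j)+R(\xi_{j-1},\xi_j,\xi_{j+1})\big)\Big).
\]
By Remark~\ref{crit} its Lipschitz constant is at most $\frac14+C\eps$, and it moves the centre $(\zeta_{\kappa_j})$ by $O(\eps)$. So it is a contraction of the product into itself, and \eqref{EL} has exactly one solution with code $\kappa$.

The set $K$ is closed and bounded, since it consists of these rays and $|x|$ is strictly convex along the rays far from the origin. Its vectors which are based at the vertices and have the positive orientation form a compact cross section of one half of $K$. The map which sends such a vector to the index $j\in\Z_N$ of its vertex and to the code of its ray, read from that vertex, is a continuous bijection. It is therefore a homeomorphism, and it conjugates the return map to the map in the statement. This proves i).

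To prove ii), observe that the map which sends $(\xi,\eta)$ to the initial point and velocity of the admissible ray from $q_j(\xi)$ to $q_{j+1}(\eta)$ has injective differential. In fact, a vector in its kernel has $\dot\xi=0$ and gives a solution $Y$ of \eqref{jacobi} with $Y(\sigma_0)=Y'(\sigma_0)=0$. Then $Y=0$, and $\dot\eta=0$ by \eqref{Yends}. So $(\xi,\eta)$ are local coordinates on the four-dimensional manifold of the unit vectors based on $D_j$. In these coordinates the return map is $(\xi_{j-1},\xi_j)\mapsto(\xi_j,\xi_{j+1})$, where the three points satisfy \eqref{EL}.

We differentiate \eqref{EL} along a trapped ray. As $\nabla^2W$ has a bounded inverse on $\mathcal D_1\cup\mathcal D_2$, we obtain
\begin{equation}\label{cone}
|\dot\xi_j|\le\lambda^{-1}\max\{|\dot\xi_{j-1}|,|\dot\xi_{j+1}|\},\qquad\lambda=cN,
\end{equation}
for some $c>0$, and we may assume $\lambda>2$. If $(\dot\xi_{j-1},\dot\xi_j)\neq0$ and $|\dot\xi_j|\geq|\dot\xi_{j-1}|$, then \eqref{cone} forces $|\dot\xi_{j+1}|\geq\lambda|\dot\xi_j|$. Thus the differential of the return map sends the cone $\{|\dot\eta|\geq|\dot\xi|\}$ strictly into itself. It expands the vectors of this cone by a factor at least $\lambda$ in the norm $\max\{|\dot\xi|,|\dot\eta|\}$. In the same way, its inverse preserves and expands the cone $\{|\dot\eta|\le|\dot\xi|\}$. By the cone criterion \cite[Corollary 6.4.8]{KH}, the return map is hyperbolic, with two-dimensional stable and unstable spaces contained in these cones. The same is true for the reversed rays, and ii) follows.

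Finally, let $x$ be the segment in iii), and consider the second variation of the Fermat length on the piecewise smooth normal fields along $x$ which vanish at the endpoints. By Lemma~\ref{arcs}, the $k+1$ arcs of $x$ have no conjugate points. So this space is the direct sum, orthogonal for the second variation, of two subspaces (cf.\ \cite[\S15]{Milnor}). The first one consists of the fields which vanish at all the vertices, and the form is positive definite on it. The second one consists of the Jacobi fields broken at the vertices. Since the planes $D_j$ are transverse to $x$, on this subspace the form is $\delta$ times the Hessian of
\[
(\xi_1,\dots,\xi_k)\mapsto\sum_{j=0}^kS(\xi_j,\xi_{j+1}).
\]
By Proposition~\ref{gen}, this Hessian divided by $2\eps$ is block tridiagonal, and it differs by $O(\eps)$ in operator norm from the block diagonal matrix with entries $\nabla^2W(\xi_j)$. By Remark~\ref{crit} it is non-degenerate and has index $\kappa_1+\dots+\kappa_k$. By the Morse index theorem, the endpoints of $x$ are non-conjugate and $\mu(x)$ equals this sum. The result of \cite{CJM} recalled in \eqref{index} transfers both statements to $z$.
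\end{proof}

\begin{remark}
By uniqueness, all the trapped rays lie in the plane of the polygon. The two constant codes give two closed rays which are invariant under the rotation of order $N$. They are the analogues of the pair of light rings in \cite{CBH}. More generally, let $k$ be a multiple of $N$. The computation in iii) shows that the closed geodesic with a $k$-periodic code has Morse index $\kappa_1+\dots+\kappa_k$. The Morse polynomial of these codes is then $(r+r^2)^k$, which is divisible by $1+r$. So in our example closed rays still come in pairs of opposite parity. What fails is the second half of the theorem in \cite{CBH}, which deduces stability from the energy condition.
\end{remark}

\begin{remark}\label{open}
Fix $N$ and $\delta$, and add to $g$ a stationary perturbation $\gamma$ with $\sup(|\gamma|+\langle x\rangle|\partial\gamma|+|\partial^2\gamma|)$ small. Then $|x|^2$ is still strictly convex along the Fermat geodesics outside a fixed ball, and inside that ball the geodesic vector field changes little in the $C^1$ topology. By the structural stability of isolated hyperbolic sets \cite{FH}, the new trapped set is non-empty and hyperbolic. For instance, we can cut off $\Delta U$ outside a very large ball and solve again for $U$. Since $\Delta U=O(|x|^{-5})$, the perturbation is small in the above sense. We obtain a solution with compactly supported dust and with no stable closed light ray.
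\end{remark}

\begin{remark}
The mass of \eqref{metric} is small, but this is not essential. The field $1+M/|x|$ has its photon sphere at $|x|=M$. Given $R>\max\{M,3\}$, let $U_0$ be $1$ plus the Newtonian potential of a smooth, spherical and sufficiently thin shell of mass $M$ and outer radius $R$. Then $U_0$ is a constant $c_0$ on $\{|x|\le3\}$ and $\inf(U_0+2x\cdot\nabla U_0)>0$. For small $\delta$, the function $\tilde U=U_0+c_0(U-1)$ satisfies $\tilde U+2x\cdot\nabla\tilde U>0$ on $\{|x|\geq2\}$, and so does $U$. By \eqref{ray}, the function $|x|$ has no local maximum along a ray in that region. So the bounded rays of both metrics lie in $\{|x|\le2\}$, where $\tilde U=c_0U$. Therefore Theorem~\ref{main} also holds for objects whose compactness is arbitrarily close to that at which a photon sphere appears.
\end{remark}

\section{Hyperbolic trapping in a stationary spacetime}\label{general}
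One may ask for a simpler example, whose trapped set consists of a few unstable closed rays. We show that there is none, regardless of any energy condition.

Let $g$ be a standard stationary metric on $\R^n\times\R$, $n\geq2$. We say that it is \emph{asymptotically flat} if its coefficients tend to those of the Minkowski metric as $|x|\to\infty$ and their first derivatives are $o(1/|x|)$. Then the Fermat metric is complete, and its geodesics of constant speed satisfy $\ddot x=o(1/|x|)|\dot x|^2$. So there is $R>0$ such that
\begin{equation}\label{convex}
\frac{\de^2}{\de s^2}|x|^2>0\qquad\text{whenever }|x|\geq R.
\end{equation}
In particular $K$ is compact and lies over $\{|x|<R\}$.

We use the homology Conley index $CH_*$ with coefficients in $\Z_2$, and the following facts about it \cite{Conley,Salamon}. If $\mathcal N$ is an isolating block with exit set $\mathcal L$, the index of its maximal invariant set is $H_*(\mathcal N,\mathcal L)$. If $A$ is an attractor in an isolated invariant set $K$ and $A^*$ is the dual repeller, there is an exact sequence
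\begin{equation}\label{exact}
\dots\to CH_{k+1}(A^*)\to CH_k(A)\to CH_k(K)\to CH_k(A^*)\to\dots
\end{equation}
The index of a hyperbolic closed orbit whose Poincar\'e map has $k$ unstable multipliers is $\Z_2$ in the degrees $k$ and $k+1$, and it is zero in the other degrees.

\begin{theorem}\label{chaos}
Let $(\R^n\times\R,g)$ be an asymptotically flat standard stationary spacetime with $K\neq\emptyset$. Then the chain recurrent set of the Fermat geodesic flow on $K$ is not a finite union of hyperbolic closed orbits. If $K$ is hyperbolic, the flow on $K$ has positive topological entropy, and the number of closed light rays grows exponentially with the period.
\end{theorem}
\begin{proof}
By \eqref{convex}, the set $\mathcal N$ of the $F$-unit vectors $(x,y)$ with $|x|\le R$ is an isolating block for $K$, with exit set $\mathcal L=\{|x|=R,\ x\cdot y\geq0\}$. Rescaling the vectors identifies $\mathcal N$ with the product of a ball and $S^{n-1}$. The set $\mathcal L$ deformation retracts onto $\{(x,x/R):|x|=R\}$, which projects homeomorphically onto the factor $S^{n-1}$. So the inclusion of $\mathcal L$ in $\mathcal N$ is a homotopy equivalence, and $CH_*(K)=0$.

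Assume that the chain recurrent set consists of the hyperbolic closed orbits $\gamma_1,\dots,\gamma_l$. They form a Morse decomposition of $K$. We can order them in such a way that $A=\gamma_1$ is an attractor in $K$ and $\gamma_2,\dots,\gamma_l$ form a Morse decomposition of $A^*$. The Poincar\'e maps are symplectic, so each of them has $n-1$ unstable multipliers. Thus the index of each $\gamma_i$ is concentrated in the degrees $n-1$ and $n$. Repeated use of \eqref{exact} gives $CH_{n+1}(A^*)=0$. Then \eqref{exact} shows that $CH_n(A)=\Z_2$ injects into $CH_n(K)=0$, a contradiction.

If $K$ is hyperbolic then, being isolated, it has a chain recurrent set which is a finite union of basic sets \cite{FH}. By the first part, one of them is not a single closed orbit. Such a basic set has positive entropy and exponentially many closed orbits \cite{Bowen}.
\end{proof}

\section{Appendix A}
The argument for nonlinear instability in \cite{Keir,CCMOP} rests on the existence of spatially localized approximate solutions $e^{-i\omega t}f_\omega(x)$ of the wave equation whose error is exponentially small as $\omega\to\infty$. In this appendix we show that the metric \eqref{metric} has no such modes. Its wave operator is
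\[
\Box_g=U^{-2}(\Delta-U^4\partial_t^2),
\]
so we have to bound $(\Delta+\omega^2U^4)f$ from below.

For a hyperbolic trapped set, let $\mathcal P(s)$ be the topological pressure of $-s$ times the logarithmic growth rate of the unstable Jacobian. We use the following result \cite[Theorem 5]{NZ}.

\begin{theorem}[Nonnenmacher--Zworski]\label{NZ}
Let $V$ be a smooth real function on $\R^n$ which extends holomorphically to a complex conic neighbourhood of infinity and tends to zero there, as in \cite[\S3.2]{NZ}. Let $E>0$ be a regular value of $|p|^2+V(x)$. Assume that the Hamiltonian flow is hyperbolic on the trapped set of energy $E$ and that $\mathcal P(1/2)<0$. Then, for any $\chi\in C_c^\infty(\R^n)$ and all small $h>0$, the outgoing resolvent satisfies
\[
\|\chi(-h^2\Delta+V-E)^{-1}\chi\|_{L^2\to L^2}\le Ch^{-1}\log(1/h).
\]
\end{theorem}

\begin{proposition}
Under the assumptions of Theorem~\ref{main}, the rays which are bounded in the future form a set of zero Liouville measure. Moreover, for any compact $Q\subset\R^3$ there are $C$ and $\omega_0$, depending also on $N$ and $\delta$, such that
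\[
\|f\|_{L^2}\le C\,\frac{\log\omega}{\omega}\,\|(\Delta+\omega^2U^4)f\|_{L^2}
\]
for all $\omega\geq\omega_0$ and all smooth $f$ supported in $Q$.
\end{proposition}
\begin{proof}
By Theorem~\ref{main} and \eqref{cone}, an invariant probability measure of the return map has entropy at most $\log2$, and the sum of its positive Lyapunov exponents is at least $2\log\lambda$, with $\lambda>2$. The return times are bounded. So Abramov's formula and the variational principle give $\mathcal P(s)<0$ for $s\geq1/2$, both for the geodesic flow and for its smooth time changes.

The two halves of $K$ are basic sets, and a ray which is bounded in the future converges to one of them. The stable set of a basic set with $\mathcal P(1)<0$ has measure zero \cite[Theorem 5.6]{BR}. This proves the first statement.

Now put $h=1/\omega$, $V=1-U^4$ and $E=1$, so that $-h^2\Delta+V-E=-h^2(\Delta+\omega^2U^4)$. The explicit formula \eqref{metric} shows that $V$ has the required holomorphic extension. The energy level $\{|p|^2=U^4\}$ is regular, and on it the Hamiltonian flow is a time change of the Fermat geodesic flow. Thus Theorem~\ref{NZ} applies. If $\chi=1$ on $Q$, then
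\[
f=\chi(-h^2\Delta+V-E)^{-1}\chi\,(-h^2\Delta+V-E)f,
\]
and the estimate follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} S.~Aubry and G.~Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D 43 (1990), 199--219.
\bibitem{AMB} S.~Aubry, R.~S. MacKay and C.~Baesens, \emph{Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models}, Physica D 56 (1992), 123--134.
\bibitem{BM} S.~V. Bolotin and R.~S. MacKay, \emph{Periodic and chaotic trajectories of the second species for the $n$-centre problem}, Celestial Mech. Dynam. Astronom. 77 (2000), 49--75.
\bibitem{BW} W.~B. Bonnor and S.~B.~P. Wickramasuriya, \emph{Are very large gravitational redshifts possible?}, Mon. Not. R. Astron. Soc. 170 (1975), 643--649.
\bibitem{Bowen} R.~Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. 94 (1972), 1--30.
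\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.
\bibitem{CJM} E.~Caponio, M.~A. Javaloyes and A.~Masiello, \emph{Morse theory of causal geodesics in a stationary spacetime via Morse theory of geodesics of a Finsler metric}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 857--876.
\bibitem{CCMOP} V.~Cardoso, L.~C.~B. Crispino, C.~F.~B. Macedo, H.~Okawa and P.~Pani, \emph{Light rings as observational evidence for event horizons: long-lived modes, ergoregions and nonlinear instabilities of ultracompact objects}, Phys. Rev. D 90 (2014), 044069.
\bibitem{Conley} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. Math. 38, Amer. Math. Soc., 1978.
\bibitem{Cont} G.~Contopoulos, \emph{Periodic orbits and chaos around two black holes}, Proc. Roy. Soc. London A 431 (1990), 183--202.
\bibitem{CBH} P.~V.~P. Cunha, E.~Berti and C.~A.~R. Herdeiro, \emph{Light ring stability in ultra-compact objects}, Phys. Rev. Lett. 119 (2017), 251102; arXiv:1708.04211.
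\bibitem{Das} A.~Das, \emph{A class of exact solutions of certain classical field equations in general relativity}, Proc. Roy. Soc. London A 267 (1962), 1--10.
\bibitem{DiF} F.~Di Filippo, \emph{On the nature of inner light-rings}, arXiv:2404.07357.
\bibitem{FH} T.~Fisher and B.~Hasselblatt, \emph{Hyperbolic flows}, European Math. Soc., 2019.
\bibitem{GS} R.~Ghosh and S.~Sarkar, \emph{Light rings of stationary spacetimes}, arXiv:2107.07370.
\bibitem{Hod} S.~Hod, \emph{On the number of light rings in curved spacetimes of ultra-compact objects}, Phys. Lett. B 776 (2018), 1--4.
\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.
\bibitem{Keir} J.~Keir, \emph{Slowly decaying waves on spherically symmetric spacetimes and ultracompact neutron stars}, Classical Quantum Gravity 33 (2016), 135009.
\bibitem{Knauf} A.~Knauf, \emph{The $n$-centre problem of celestial mechanics for large energies}, J. Eur. Math. Soc. 4 (2002), 1--114.
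\bibitem{Milnor} J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton Univ. Press, 1963.
\bibitem{NZ} S.~Nonnenmacher and M.~Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. 203 (2009), 149--233.
\bibitem{PK} K.~Paithankar and S.~Kolekar, \emph{Light ring stability across spacetime dimensions and theories of gravity}, arXiv:2611.01917.
\bibitem{Salamon} D.~Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. 291 (1985), 1--41.
\bibitem{SEF} P.~Schneider, J.~Ehlers and E.~E. Falco, \emph{Gravitational lenses}, Springer, 1992.
\bibitem{Shipley} J.~O. Shipley, \emph{Stability conditions for light rings in circular stationary axisymmetric spacetimes}, arXiv:2610.14747.
\bibitem{Yurt} U.~Yurtsever, \emph{Geometry of chaos in the two-center problem in general relativity}, arXiv:gr-qc/9412031.
\end{thebibliography}

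\end{document}
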